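\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ld}{\underline{\operatorname{dens}}\,}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\FHC}{\operatorname{FHC}}

\begin{document}

\title[Weighted shifts with frequently hypercyclic subspaces]{A characterization of the weighted shifts with frequently hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which weighted shifts on $l^p$ and on $c_0$ have a frequently hypercyclic subspace, which answers a question of Menet [Proc. Amer. Math. Soc. 143 (2015)]. For a frequently hypercyclic shift on $l^p$, the condition is the divergence of an explicit series that does not depend on $p$. When it fails, the frequently hypercyclic vectors lie in a $\sigma$-compact set. For the weights $1+\alpha_k/k$ with $(\alpha_k)$ non-decreasing, the threshold is $\log\log k$. We also give a necessary and sufficient condition for an arbitrary operator on $l^p$ or $c_0$ satisfying the Frequent Hypercyclicity Criterion to have a frequently hypercyclic subspace.
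\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real or complex separable Banach space of infinite dimension, $L(X)$ is the algebra of bounded operators on $X$, and $1\le p<\infty$. Counting variables range over $\Z_+=\{0,1,2,\dots\}$.

A vector $x$ is \emph{hypercyclic} for $T\in L(X)$ if its orbit $\{T^nx:n\ge0\}$ is dense. Following Bayart and Grivaux~\cite{BG}, it is \emph{frequently hypercyclic} if, for each non-empty open set $U$, the set $A=\{n:T^nx\in U\}$ has positive lower density
\[\ld A=\liminf_{N\to\infty}\frac{\#(A\cap[0,N))}{N}.\]
We write $\FHC(T)$ for the set of these vectors, and $T$ is called frequently hypercyclic when $\FHC(T)\neq\emptyset$. This is the case, by \cite{BG,BGE1}, if $T$ satisfies the \emph{Frequent Hypercyclicity Criterion}: there are a dense set $X_0\subset X$ and a map $S:X_0\to X_0$ such that, for each $y\in X_0$, we have $TSy=y$ and both $\sum_nT^ny$ and $\sum_nS^ny$ converge unconditionally. General references are \cite{BM,GEP}.

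A \emph{(frequently) hypercyclic subspace} is a closed subspace of infinite dimension whose non-zero vectors are all (frequently) hypercyclic. The frequent version was introduced by Bonilla and Grosse-Erdmann~\cite{BGE2}. Their existence criterion was refined by Menet as follows.

\begin{theorem}[{\cite[Theorem~3.1]{Menet}}]\label{thm:M0}
An operator $T\in L(X)$ satisfying the Frequent Hypercyclicity Criterion has a frequently hypercyclic subspace as soon as
\begin{equation}\label{eq:M0}
\parbox{0.82\textwidth}{there are a set $A$ with $\ld A>0$ and a closed subspace $M_0$ of infinite dimension such that $T^nx\to0$ along $A$ for each $x\in M_0$.}
\end{equation}
\end{theorem}

Given a bounded sequence $(w_k)_{k\ge1}$ of non-zero scalars, the \emph{weighted shift} $B_w$ acts on the canonical basis of $l^p$ or $c_0$ by $B_we_0=0$ and $B_we_k=w_ke_{k-1}$. With $W_0=1$ and $W_k=|w_1\cdots w_k|$, we have
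\[\|B_w^ne_k\|=W_k/W_{k-n}\quad(0\le n\le k),\qquad B_w^ne_k=0\quad(n>k).\]
Bayart and Ruzsa~\cite{BR} proved that $B_w$ is frequently hypercyclic on $l^p$ exactly when $\sum_kW_k^{-p}<\infty$, and that it then satisfies the Frequent Hypercyclicity Criterion. Such a shift has a hypercyclic subspace exactly when
\begin{equation}\label{eq:hcs}
\sup_{n\ge1}\inf_{k\ge0}W_{k+n}/W_k\le1,
\end{equation}
see \cite{GLM,Menet0}. The main theorem of \cite{Menet} provides a frequently hypercyclic shift on $l^p$ that satisfies \eqref{eq:hcs} but has no frequently hypercyclic subspace. That paper gives one sufficient condition for existence and one for non-existence, and leaves the following problem open \cite[Question~1]{Menet}.

\medskip
\noindent\emph{\textbf{Problem}: Characterize the weighted shifts on $l^p$ that have a frequently hypercyclic subspace.}
\medskip

Since then, B\`es and Menet~\cite{BeM} have solved the analogous problem for upper density, where the answer is again \eqref{eq:hcs}; their result was recently refined in \cite{AABF}. They also showed that frequently hypercyclic bilateral shifts on $l^p(\Z)$ always have a frequently hypercyclic subspace. Bayart, Ernst and Menet~\cite{BEM} proved that non-constant polynomials of the derivative on $H(\mathbb{C})$ have none. As far as we know, the Problem itself has remained open.

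To state its solution, let $0<\delta<1$ and let $q_\delta(k)$ be the $\delta$-quantile of the numbers $\|B_w^ne_k\|$, $0\le n\le k$. We also need its minimum on dyadic blocks:
\begin{gather*}
q_\delta(k)=\min\big\{C>0:\#\{n\le k:W_k/W_{k-n}\le C\}\ge\delta(k+1)\big\},\\
Q_\delta(j)=\min_{2^j\le k<2^{j+1}}q_\delta(k).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $B_w$ be a frequently hypercyclic weighted shift on $X=l^p$ or $X=c_0$. The following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $B_w$ has a frequently hypercyclic subspace;
\item for some $\delta\in(0,1)$,
\[\sum_{j\ge0}\frac1{Q_\delta(j)}=\infty\quad\text{if }X=l^p,\qquad \liminf_{k\to\infty}q_\delta(k)<\infty\quad\text{if }X=c_0;\]
\item $B_w$ satisfies \eqref{eq:M0};
\item $\FHC(B_w)$ is not contained in a $\sigma$-compact subset of $X$.
\end{enumerate}
\end{theorem}

In particular, a shift with a frequently hypercyclic subspace on one space $l^p$ has one on every $l^r$, $1\le r<\infty$, on which it is frequently hypercyclic.

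In Section~\ref{sec:non}, we derive non-existence from a compactness property. In Section~\ref{sec:ex}, we first replace \eqref{eq:M0} by a condition that is necessary and sufficient for every operator on $l^p$ or $c_0$ satisfying the Frequent Hypercyclicity Criterion (Theorem~\ref{thm:general}), and we then complete the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:exa}, we locate the exact threshold for the weights $1+\alpha_k/k$ and deduce that neither of the two conditions on shifts in \cite{Menet} is necessary.

\section{Non-existence of frequently hypercyclic subspaces}\label{sec:non}

For $T\in L(X)$, $x\in X$, $r>0$ and $0<\eta<1$, we set
\begin{gather*}
\N(x,r)=\{n:\|T^nx\|\le r\},\\
K_\eta=\{x\in X:\#(\N(x,1)\cap[0,N))\ge\eta N\text{ for all }N\ge1\}.
\end{gather*}
Taking $N=1$ shows that $K_\eta$ lies in the closed unit ball.

The set $\FHC(T)$ is always meagre \cite{BR,GM}. The next lemma gives a condition under which it is much smaller.

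\begin{lemma}\label{lem:compact}
If each $K_\eta$ is relatively compact, then $\FHC(T)$ is contained in a $\sigma$-compact set. Whenever $\FHC(T)$ is contained in a $\sigma$-compact set, $T$ has no frequently hypercyclic subspace.
\end{lemma}

\begin{proof}
Let $x\in\FHC(T)$. There are $\eta>0$ and $N_0$ with $\#(\N(x,1)\cap[0,N))\ge\eta N$ for $N\ge N_0$. If the integer $m\ge2$ exceeds $1/\eta$ and $\max_{n<N_0}\|T^nx\|$, then $x/m\in K_{1/m}$. Hence $\FHC(T)\subset\bigcup_{m\ge2}mK_{1/m}$. The second assertion holds because, by Baire's theorem, no Banach space of infinite dimension is $\sigma$-compact.
\end{proof}

We now apply this to shifts. The condition of \cite[Theorem~2.4]{Menet} implies that $\sum_kq_\delta(k)^{-p}<\infty$ for every $\delta$. Averaging over the return times allows us to keep only one term in each dyadic block.

\begin{theorem}\label{thm:non}
Let $B_w$ be a weighted shift on $X=l^p$ or $c_0$ for which condition {\upshape(2)} of Theorem~\ref{thm:main} fails. Then $\FHC(B_w)$ is contained in a $\sigma$-compact set.
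\end{theorem}

\begin{proof}
Fix $\eta\in(0,1)$ and $x\in K_\eta$.

Suppose first that $X=l^p$, and let $\delta=\eta/4$. Given $j$, put $N=2^j$ and $G=\N(x,1)\cap[0,N)$, so that $\#G\ge\eta N$. For $N\le k<2N$, the definition of $q_\delta(k)$ yields
\[\#\{n\le k:\|B_w^ne_k\|<q_\delta(k)\}<\delta(k+1)\le\eta N/2\le\#G/2.\]
Thus $\|B_w^ne_k\|\ge Q_\delta(j)$ for at least half of the elements $n$ of $G$, and
\[\#G\ge\sum_{n\in G}\|B_w^nx\|^p\ge\sum_{k=N}^{2N-1}|x_k|^p\sum_{n\in G}\|B_w^ne_k\|^p\ge\frac{\#G}2\,Q_\delta(j)^p\sum_{k=N}^{2N-1}|x_k|^p.\]
It follows that
\[\sum_{k\ge2^J}|x_k|^p\le2\sum_{j\ge J}Q_\delta(j)^{-p}\qquad(J\ge0).\]
Since $\sum_j1/Q_\delta(j)<\infty$ and $p\ge1$, the right-hand side tends to $0$. The bounded set $K_\eta$ has uniformly small tails, so it is relatively compact.

Suppose now that $X=c_0$. If $x_k\ne0$, at least $\eta(k+1)$ integers $n\le k$ satisfy $\|B_w^ne_k\|\le\|B_w^nx\|/|x_k|\le1/|x_k|$. Hence $|x_k|\le1/q_\eta(k)$ for all $k$. As $q_\eta(k)\to\infty$, the set $K_\eta$ is again relatively compact. In both cases Lemma~\ref{lem:compact} applies.
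\end{proof}

\section{Existence of frequently hypercyclic subspaces}\label{sec:ex}

As observed in \cite[Section~2]{Menet}, $T$ has no frequently hypercyclic subspace if each closed subspace of infinite dimension contains a vector whose orbit stays away from $0$ along a set of upper density $1$. On $l^p$ and $c_0$, and so on Hilbert space, this is the only obstruction for operators satisfying the Frequent Hypercyclicity Criterion.

\begin{theorem}\label{thm:general}
Let $X=l^p$ or $c_0$ and let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion. Then $T$ has a frequently hypercyclic subspace if and only if there is a closed subspace $M$ of infinite dimension such that
\[\ld\{n:\|T^nx\|\le1\}>0\quad\text{for every }x\in M.\]
\end{theorem}

We will perturb a basic sequence of $M$, as in \cite{Montes,BGE2}. The difference with Theorem~\ref{thm:M0} is that the return times now depend on $x$, so that the perturbation has to suit uncountably many sets at once. We show that, on a suitable subspace, there are essentially few such sets, and we then use a union bound in the manner of Vapnik and Chervonenkis. Call a sequence $(\F_N)_{N\ge1}$ \emph{small} if each $\F_N$ is a family of subsets of $\Z_+\cap[0,N)$ and $\#\F_N\le\exp(O(\log^2N))$ as $N\to\infty$.

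\begin{lemma}\label{lem:few}
Let $X=l^p$ or $c_0$, let $T\in L(X)$ and let $M$ be a closed subspace of infinite dimension. There are a bounded operator $U:X\to M$ with $\|Ua\|\ge\frac34\|a\|$ for all $a\in X$, and a small sequence $(\F_N)$, with the following property: for each $a\in X$ and each $N\ge\max(1,2\|a\|)$, some $F\in\F_N$ satisfies
\[\N(Ua,1/2)\cap[0,N)\subset F\subset\N(Ua,5).\]
\end{lemma}

\begin{proof}
Let $P_m$ be the coordinate projection onto $\Span\{e_k:k<m\}$. For each $i$, choose a unit vector $v_i\in M$ with $P_iT^nv_i=0$ for all $n\le i$. Along a subsequence, $\|T^nv_i\|$ converges for every $n$ to a limit $g(n)$, and $g(0)=1$. Put $\theta_j=2^{-j-4}$. We can choose recursively terms $u_0,u_1,\dots$ of this subsequence and integers $0=m_0<m_1<\cdots$ such that, for all $j$ and all $n\le2^j$,
\[P_{m_j}T^nu_j=0,\qquad\big|\|T^nu_j\|-g(n)\big|\le\theta_j,\qquad\sum_{i\le j}\|(I-P_{m_{j+1}})T^nu_i\|\le\theta_j.\]
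For $n\le2^j$, the vector $y_{n,j}=P_{m_{j+1}}T^nu_j$ is supported in $[m_j,m_{j+1})$, and
\[\|T^nu_j-y_{n,j}\|\le\theta_j,\qquad\big|\|y_{n,j}\|-g(n)\big|\le2\theta_j.\]
Since $\sum_j\theta_j=1/8$, the case $n=0$ shows that $Ua=\sum_ja_ju_j$ defines a bounded operator with $\|Ua\|\ge\frac34\|a\|$.

Fix $N\ge1$, and let $J=\lceil\log_2N\rceil$ and $E=\Span\{u_0,\dots,u_J\}$. For $a\in X$, put $h=\sum_{j\le J}a_ju_j$ and $t=\|\sum_{j>J}a_je_j\|$. If $n<N$, then $T^nUa$ is within $2\theta_J\|a\|$ of
\[P_{m_{J+1}}T^nh+\sum_{j>J}a_jy_{n,j}.\]
These two summands have disjoint supports, and their norms are within $\theta_J\|a\|$ of $\|T^nh\|$ and of $g(n)t$, respectively. With $\beta_n=\max\{\|T^nh\|,g(n)t\}$, and since $4\theta_J\le1/N$, we obtain
\begin{equation}\label{eq:beta}
\beta_n-\|a\|/N\le\|T^nUa\|\le2\beta_n+\|a\|/N\qquad(n<N).
\end{equation}

The real dimension $d$ of $E$ is at most $2J+2$. The unit sphere of $T^nE$ has a $\frac12$-net with at most $5^d$ points. Composing $T^n$ with the real parts of norming functionals of these points, we get a set $\Gamma_n$ of at most $5^d$ real-linear functionals on $E$ such that
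\[\tfrac12\|T^nv\|\le\max_{\gamma\in\Gamma_n}\gamma(v)\le\|T^nv\|\qquad(v\in E).\]
(If $T^nE=\{0\}$, take $\Gamma_n=\{0\}$.) Let $\F_N$ consist of the sets
\[F(v,s)=\{n<N:g(n)s\le1\text{ and }\gamma(v)\le1\text{ for all }\gamma\in\Gamma_n\},\qquad(v,s)\in E\times\R.\]
If $N\ge2\|a\|$, then $F=F(h,t)$ has the required property by \eqref{eq:beta}. Indeed, for $n<N$, the inequality $\|T^nUa\|\le1/2$ gives $\beta_n\le1$ and so $n\in F$, while $n\in F$ gives $\beta_n\le2$ and so $\|T^nUa\|\le5$.

It remains to count. The set $F(v,s)$ is determined by which of $m\le N(5^d+1)$ inequalities $\varphi(v,s)\le1$ hold, the $\varphi$ being linear functionals on $E\times\R$. Multiplying $(v,s)$ by a number slightly less than $1$ does not change which of them hold, and moves the point off all the hyperplanes $\{\varphi=1\}$. Now $m$ hyperplanes cut $\R^{d+1}$ into at most $\sum_{i\le d+1}\binom mi\le(m+1)^{d+1}$ open regions \cite[Section~6.1]{Mat}. Since $d=O(\log N)$, the sequence $(\F_N)$ is small.
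\end{proof}

\begin{lemma}\label{lem:random}
Let $(\F_N)$ be small, and let $(c_\lambda)_{\lambda\in\Lambda}$ be a countable family of positive numbers with sum $1$. There is a partition $(D_\lambda)_{\lambda\in\Lambda}$ of $\Z_+$, each $D_\lambda$ being a union of intervals $I_i=[i^2,(i+1)^2)$, such that for each $\lambda$ and all sufficiently large $N$,
\[\#(F\cap D_\lambda)\ge c_\lambda\#F-N^{7/8}\qquad\text{for every }F\in\F_N.\]
\end{lemma}

\begin{proof}
Put the intervals $I_i$ independently into $D_\lambda$ with probability $c_\lambda$. For $F\in\F_N$, the variable $\#(F\cap D_\lambda)$ has mean $c_\lambda\#F$. It is a sum of independent variables with values in $[0,b_i]$, where $b_i=\#(F\cap I_i)\le3\sqrt N$, so that $\sum_ib_i^2\le3N^{3/2}$. By Hoeffding's inequality~\cite{Hoe}, it falls below its mean by $t$ or more with probability at most $\exp(-2t^2/\sum_ib_i^2)$. For $t=N^{7/8}$, this is at most $\exp(-\frac23N^{1/4})$. Since $\sum_N\#\F_N\exp(-\frac23N^{1/4})<\infty$, the Borel--Cantelli lemma shows that almost every partition works.
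\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Necessity is clear. For the converse, let $U$ and $(\F_N)$ be given by Lemma~\ref{lem:few}, and let $X_0$ and $S$ be given by the Criterion. Take a countable dense set $Y\subset X_0$ and a sequence $(j_l,y_l)_{l\ge1}$ in which each element of $\Z_+\times Y$ occurs infinitely often. By unconditional convergence, there are integers $\nu_l\ge1$ such that
\begin{equation}\label{eq:nu}
\Big\|\sum_{n\in H}T^ny_i\Big\|\le4^{-l}\quad\text{and}\quad\Big\|\sum_{n\in H}S^ny_i\Big\|\le4^{-l}\qquad\big(i\le l,\ H\subset[\nu_l,\infty)\big).
\end{equation}

We first build a random version of the separated sets of \cite{BG}. Apply Lemma~\ref{lem:random} to the small sequence
\[\F_N'=\{F\cap(r+\nu\Z):F\in\F_N,\ 0\le r<\nu\le N\},\]
with $\Lambda=\{(l,r):l\ge1,\ 0\le r<\nu_l\}$ and $c_{(l,r)}=c_l:=2^{-l}/\nu_l$. Let $R_l$ be the set of elements of $\bigcup_{r<\nu_l}\big(D_{(l,r)}\cap(r+\nu_l\Z)\big)$ that are at distance at least $\nu_l$ from every square $0,1,4,\dots$. The sets $R_l$ are disjoint and $R_l\subset[\nu_l,\infty)$. Moreover,
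\begin{equation}\label{eq:sep}
|n-m|\ge\max(\nu_i,\nu_l)\qquad(n\in R_i,\ m\in R_l,\ n\ne m).
\end{equation}
Indeed, either a square lies between $n$ and $m$, or they belong to the same interval of Lemma~\ref{lem:random}, in which case $i=l$ and $n\equiv m\pmod{\nu_l}$. Summing the estimate of that lemma over $r$ gives, for fixed $l$,
\[\#(F\cap R_l)\ge c_l\#F-o(N)\qquad\text{uniformly in }F\in\F_N.\]
Together with Lemma~\ref{lem:few}, this yields
\[\ld\big(\N(Ua,5)\cap R_l\big)\ge c_l\,\ld\N(2Ua,1)>0\qquad(a\in X).\]
Replacing $a$ by its multiples, we conclude that
\begin{equation}\label{eq:meet}
\ld\big(\N(Ua,\varepsilon)\cap R_l\big)>0\qquad(a\in X,\ \varepsilon>0,\ l\ge1).
\end{equation}

Now let $z_l=\sum_{n\in R_l}S^ny_l$ and $\Phi a=\sum_{l\ge1}a_{j_l}z_l$. By \eqref{eq:nu}, $\|\Phi\|\le1/3$. Thus $U+\Phi$ is bounded below, and its range is closed and of infinite dimension. For $m\in R_l$, \eqref{eq:nu} and \eqref{eq:sep} give
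\[\|T^mz_l-y_l\|\le2\cdot4^{-l}\quad\text{and}\quad\|T^mz_i\|\le2\cdot4^{-\max(i,l)}\quad(i\ne l),\]
so that
\[\|T^m\Phi a-a_{j_l}y_l\|\le2(l+1)4^{-l}\|a\|.\]
Let $a\ne0$, $y\in X$ and $\varepsilon>0$. We can choose $l$ such that $\|a_{j_l}y_l-y\|<\varepsilon$ and $2(l+1)4^{-l}\|a\|<\varepsilon$. Then $\|T^m(U+\Phi)a-y\|<3\varepsilon$ for all $m\in\N(Ua,\varepsilon)\cap R_l$. By \eqref{eq:meet}, the vector $(U+\Phi)a$ is frequently hypercyclic.
\end{proof}

We return to weighted shifts. To obtain \eqref{eq:M0}, it is enough to find a set $A$ of positive lower density and infinitely many unit vectors $u_l$, with finite and pairwise disjoint supports, such that
\begin{equation}\label{eq:blocks}
\sup_l\sup_{n\in A}\|B_w^nu_l\|<\infty.
\end{equation}
Indeed, for each $n$ the vectors $B_w^nu_l$ have disjoint supports. The operators $B_w^n$, $n\in A$, are therefore uniformly bounded on $M_0=\overline{\Span}\{u_l\}$, and they eventually vanish on each $u_l$.

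The hypothesis of \cite[Theorem~3.2]{Menet} is \eqref{eq:blocks} with $u_l=e_{k_l}$. It clearly implies that $\liminf_kq_\delta(k)<\infty$ for some $\delta$. We prove the converse by a stopping-time argument in the spirit of F.~Riesz's rising sun lemma.

\begin{lemma}\label{lem:bounded}
If $\liminf_kq_\delta(k)<\infty$ for some $\delta\in(0,1)$, then \eqref{eq:blocks} holds with $u_l=e_{k_l}$, for some strictly increasing sequence $(k_l)$ and some set $A$ of positive lower density.
\end{lemma}

\begin{proof}
Fix $C\ge2$ such that $q_\delta(k)\le C$ for infinitely many $k$. Let $\omega=\max(1,\|B_w\|)$ and $G(r)=\{n:\|B_w^ne_r\|\le C\}$. Note that $G(r)$ contains $0$ and all $n>r$. For an integer $L\ge1$, say that $r$ is \emph{$L$-good} if
\begin{enumerate}[\upshape (a)]
\item $G(r)$ contains $0,1,\dots,L$;
\item $\#(G(r)\cap[0,N))\ge\delta N/2$ for all $N\ge1$.
\end{enumerate}
We claim that there are arbitrarily large $L$-good integers.

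Take $k$ with $q_\delta(k)\le C$. Put $f(n)=\|B_w^ne_k\|$ and $E=\{n\le k:f(n)\le C\}$, so that $\#E\ge\delta(k+1)$. We construct integers $0=m_0<m_1<\dots\le k$ with $f(m_i)\ge2^i$, and we stop as soon as $r=k-m_i$ is $L$-good. If it is not, we choose $n\notin G(r)$ as follows.

If (a) fails, take any $n\le L$ outside $G(r)$. If (a) holds but (b) fails, let $N$ be the least integer for which it fails and take $n=N-1$. In this second case, minimality gives $n\notin G(r)$, and $0\in G(r)$ gives
\begin{equation}\label{eq:sparse}
\#(G(r)\cap[1,n])<\delta(n+1)/2-1\le\delta n/2.
\end{equation}
In both cases $1\le n\le r$, and we set $m_{i+1}=m_i+n$. Since
\[f(m_i+s)=f(m_i)\|B_w^se_r\|\qquad(s\ge0),\]
we have $f(m_{i+1})>Cf(m_i)\ge2^{i+1}$. The construction ends at some $m\le k$, and $k-m$ is $L$-good.

Let us count the points of $E$ in $(m_i,m_{i+1}]$. As $f(m_i)\ge1$, the relation $m_i+s\in E$ implies $s\in G(k-m_i)$. By \eqref{eq:sparse}, a step of the second kind therefore covers at most $\delta(m_{i+1}-m_i)/2$ points of $E$. A step of the first kind covers at most $L$ of them, and if it covers one, then $2^{i+1}\le f(m_{i+1})\le C\omega^L$. Consequently
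\[\delta(k+1)\le\#E\le1+L\log_2(C\omega^L)+\delta m/2+(k-m).\]
So $k-m\ge\delta k/2-1-L\log_2(C\omega^L)$, and the claim follows on letting $k$ grow.

Choose $k_1<k_2<\cdots$ with $k_l$ an $L_l$-good integer, where $L_1=1$ and $L_{l+1}=\lceil4(k_l+1)/\delta\rceil$. Let $A=\bigcap_lG(k_l)$. For $N>L_2$, let $l$ be the largest index with $L_l<N$. The sets $G(k_i)$ with $i>l$ contain all $n<N$, and those with $i<l$ contain all $n>k_{l-1}$. Hence
\[\#(A\cap[0,N))\ge\delta N/2-(k_{l-1}+1)\ge\delta N/4.\qedhere\]
\end{proof}

When the quantiles tend to infinity, basis vectors no longer suffice. On $l^p$ we can instead spread each $u_l$ over many dyadic blocks.

\begin{theorem}\label{thm:series}
Let $B_w$ be a weighted shift on $l^p$. If $\sum_j1/Q_\delta(j)=\infty$ for some $\delta\in(0,1)$, then $B_w$ satisfies \eqref{eq:M0}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounded}, we may assume that $q_{\delta/2}(r)>1$ for all large $r$. Then $Q_j:=Q_\delta(j)>1$ for all large $j$. Put $\tau=\delta/(8p)$. We first show that, for each large $j$, there is $k_j\in[2^{j-1},2^{j+1})$ with
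\begin{equation}\label{eq:slope}
\|B_w^ne_{k_j}\|^p\le1+\frac{n}{\tau2^j}\,Q_j\qquad(0\le n\le\tau2^j).
\end{equation}

Choose $k\in[2^j,2^{j+1})$ with $q_\delta(k)=Q_j$, and let $d=\lfloor\delta k/2\rfloor$. For large $j$ we have $d\ge\delta2^{j-2}=2p\tau2^j$. Let $k-d\le r\le k$. The inequality $q_{\delta/2}(r)>1$ means that $\#\{m\le r:W_m\ge W_r\}<\delta(r+1)/2$. Thus
\[\#\{m\le k:W_k/W_m\le W_k/W_r\}<\delta(k+1)/2+d\le\delta(k+1),\]
and so
\begin{equation}\label{eq:flat}
W_k/W_r<q_\delta(k)=Q_j\qquad(k-d\le r\le k).
\end{equation}
Let $k_j$ minimize $r\mapsto W_rQ_j^{-2r/d}$ over the integers of $[k-d,k]$. Comparing with $r=k$ and using \eqref{eq:flat}, we find
\[Q_j^{2(k-k_j)/d}\le W_k/W_{k_j}<Q_j,\]
whence $k-k_j\le d/2$. If $n\le\tau2^j$, then $n\le d/2$, and we may compare with $r=k_j-n$. This gives
\[\|B_w^ne_{k_j}\|^p=(W_{k_j}/W_{k_j-n})^p\le Q_j^{2pn/d}\le Q_j^{n/(\tau2^j)}.\]
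By convexity, $Q^t\le1+tQ$ for $0\le t\le1$, and \eqref{eq:slope} follows.

Next fix an integer $s\ge2$ with $\tau2^s\ge4$. There is a progression $\mathcal J=j_0+s\Z_+$, with $j_0$ large, such that $\sum_{j\in\mathcal J}1/Q_j=\infty$. The integers $k_j$, $j\in\mathcal J$, are distinct, and the set
\[A=\Z_+\cap\bigcup_{j\in\mathcal J}[2^{j+1},2^{j+2})\]
has lower density at least $2^{-s-1}$. Let $n\in[2^{j+1},2^{j+2})$ and $i,j\in\mathcal J$. If $i\le j$, then $n>k_i$ and $B_w^ne_{k_i}=0$. If $i>j$, then $n\le\tau2^i$ and \eqref{eq:slope} applies to $k_i$.

Choose disjoint finite sets $\mathcal J_l\subset\mathcal J$, $l\ge1$, with $\sigma_l:=\sum_{i\in\mathcal J_l}1/Q_i\ge1$, and put
\[u_l=\sum_{i\in\mathcal J_l}(\sigma_lQ_i)^{-1/p}e_{k_i}.\]
These are unit vectors with finite disjoint supports. For $n\in A$,
\[\|B_w^nu_l\|^p\le\frac1{\sigma_l}\sum_{i\in\mathcal J_l,\ \tau2^i\ge n}\Big(\frac1{Q_i}+\frac n{\tau2^i}\Big)\le1+\frac2{\sigma_l}\le3.\]
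So \eqref{eq:blocks} holds.
\end{proof}

On $c_0$, the Frequent Hypercyclicity Criterion holds when $W_k\to\infty$: take for $X_0$ the finitely supported sequences and let $Se_k=e_{k+1}/w_{k+1}$. However, there are frequently hypercyclic shifts on $c_0$ for which $W_k$ does not tend to infinity \cite{BG2}. They need a separate argument.

\begin{theorem}\label{thm:c0}
A frequently hypercyclic weighted shift on $c_0$ with $\liminf_kW_k<\infty$ has a frequently hypercyclic subspace.
\end{theorem}

\begin{proof}
There is a strictly increasing sequence $(k_l)_{l\ge0}$ along which $W_k/\min_{m\le k}W_m$ is bounded. If $\inf_mW_m>0$, use a bounded subsequence of $(W_k)$; otherwise, use the indices at which $(W_k)$ reaches a new minimum. Put $Ua=\sum_la_le_{k_l}$. By the remark following \eqref{eq:blocks}, with $A=\Z_+$, we have $B_w^nUa\to0$ for every $a\in c_0$.

Take $z\in\FHC(B_w)$ with $\|z\|\le1/2$, and a countable dense set $Y$ of finitely supported vectors. Enumerate as $E_1,E_2,\dots$ the sets
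\[E(y,\varepsilon)=\{n:\|B_w^nz-y\|<\varepsilon\},\qquad y\in Y,\ \varepsilon>0\text{ rational}.\]
Lemma~\ref{lem:random}, applied to $\F_N=\{E_i\cap[0,N):i\le N\}$, gives a partition $(D_l)_{l\ge0}$ such that every $E_i\cap D_l$ has positive lower density. Define $(\Phi a)_k=a_lz_k$ for $k\in D_l$. Then $\|\Phi\|\le1/2$, so $U+\Phi$ is bounded below.

Let $a\in c_0$ with $a_l\ne0$, and let $y\in Y$ be supported in $[0,d]$. The set of $n\in E(y,\varepsilon)$ such that $n,\dots,n+d$ all lie in $D_l$ has positive lower density, because it differs from $E(y,\varepsilon)\cap D_l$ only by integers within $d$ of a square. For such $n$, the vector $B_w^n\Phi a-a_ly$ is obtained by multiplying each coordinate of $B_w^nz-y$ by some term of $a$. Its norm is therefore at most $\varepsilon\|a\|$. Since $a_lY$ is dense and $B_w^nUa\to0$, the vector $(U+\Phi)a$ is frequently hypercyclic.
\end{proof}

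\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:compact} gives $(1)\Rightarrow(4)$, and Theorem~\ref{thm:non} gives $(4)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is Theorem~\ref{thm:series} on $l^p$ and Lemma~\ref{lem:bounded} on $c_0$. Finally, assume (3). If $X=l^p$, or if $X=c_0$ and $W_k\to\infty$, then $B_w$ satisfies the Frequent Hypercyclicity Criterion, and (1) follows from Theorem~\ref{thm:general} with $M=M_0$. In the remaining case, (1) holds by Theorem~\ref{thm:c0}.
\end{proof}

\section{Weights of modulus at least one}\label{sec:exa}

When $(W_k)$ is monotone, the quantiles can be computed, and the criterion takes a simpler form. For $0<\delta<1$ and $k\ge1$, let
\[\rho_\delta(k)=\prod_{(1-\delta)k<\nu\le k}|w_\nu|,\qquad\tilde\rho_\delta(k)=\frac{W_k}{W_{k-\lfloor\delta k\rfloor}}.\]
These two products differ by at most one factor.

\begin{corollary}\label{cor:monotone}
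Let $B_w$ be a frequently hypercyclic weighted shift on $l^p$ with $|w_k|\ge1$ for all $k$. Then $B_w$ has a frequently hypercyclic subspace if and only if
\[\sum_{k\ge1}\frac1{k\,\rho_\delta(k)}=\infty\qquad\text{for some }\delta\in(0,1).\]
\end{corollary}

\begin{proof}
Since $1\le|w_\nu|\le\|B_w\|$, we may work with $\tilde\rho_\delta$ in place of $\rho_\delta$. The map $n\mapsto\|B_w^ne_k\|$ is non-decreasing on $[0,k]$, so $q_\delta(k)$ is its value at $n=\lceil\delta(k+1)\rceil-1$. Hence
\begin{equation}\label{eq:rho}
q_{\delta/2}(k)\le\tilde\rho_\delta(k)\le q_\delta(k)\qquad(k\ge1).
\end{equation}
The first inequality gives $\sum_k1/(k\tilde\rho_\delta(k))\le\sum_j1/Q_{\delta/2}(j)$.

Conversely, let $k\in[2^j,2^{j+1})$ satisfy $q_\delta(k)=Q_\delta(j)$. There are at least $\delta k/2$ integers $r$ in $[(1-\delta/2)k,k]$. Each of them satisfies $r-\lfloor\delta r/2\rfloor\ge k-\lfloor\delta k\rfloor$, and so $\tilde\rho_{\delta/2}(r)\le\tilde\rho_\delta(k)\le Q_\delta(j)$. Therefore
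\[\sum_{2^{j-1}\le r<2^{j+1}}\frac1{r\,\tilde\rho_{\delta/2}(r)}\ge\frac\delta{2Q_\delta(j)}.\]
We sum over $j$ and apply Theorem~\ref{thm:main}.
\end{proof}

We deduce a sharp form of the main theorem of \cite{Menet}.

\begin{theorem}\label{thm:loglog}
Let $w_k=1+\alpha_k/k$, where $(\alpha_k)$ is positive and non-decreasing, $\alpha_k\to\infty$ and $\alpha_k/k\to0$. On every $l^p$, the shift $B_w$ is frequently hypercyclic and has a hypercyclic subspace. It has a frequently hypercyclic subspace if and only if
\[\liminf_{k\to\infty}\frac{\alpha_k}{\log\log k}<\infty.\]
\end{theorem}

\begin{proof}
For large $k$ we have $w_k\ge(1+1/k)^2$, so $\sum_kW_k^{-p}<\infty$. Condition \eqref{eq:hcs} holds because $w_k\to1$.

In Corollary~\ref{cor:monotone} we may use $\tilde\rho_\delta$ and restrict to $\delta\le1/2$. From $t/2\le\log(1+t)$ for $0\le t\le1$, and $\log(1+t)\le t$ for $t\ge0$, we get
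\begin{equation}\label{eq:alpha}
\tfrac\delta4\,\alpha_{\lceil k/2\rceil}\le\log\tilde\rho_\delta(k)\le2\delta\alpha_k,
\end{equation}
the lower bound for large $k$ and the upper bound for all $k$.

If $\alpha_k/\log\log k\to\infty$, then for each $\delta$ we have $\tilde\rho_\delta(k)\ge\log^2k$ eventually, and the series converges. Otherwise, there is $K\ge1$ such that $\alpha_m\le K\log\log m$ for infinitely many $m$. Take $\delta=1/(4K)$. For these $m$ and all $k\le m$, we have $\tilde\rho_\delta(k)\le\sqrt{\log m}$. The $m$-th partial sum is then at least $\sqrt{\log m}$, and the series diverges.
\end{proof}

\begin{example}[\textbf{Shifts on both sides of the threshold}]
For $\beta>0$, let
\[w_k=1+\frac{(\log\log(k+15))^\beta}{k}.\]
By Theorem~\ref{thm:loglog}, $B_w$ has a frequently hypercyclic subspace on $l^p$ exactly when $\beta\le1$. By \eqref{eq:rho} and \eqref{eq:alpha}, $q_\delta(k)\to\infty$ for every $\delta$, while $q_{1/4}(k)=k^{o(1)}$. The first fact rules out the hypothesis of \cite[Theorem~3.2]{Menet}, and the second rules out that of \cite[Theorem~2.4]{Menet}. So neither of these sufficient conditions is necessary. The first fact also shows that, whatever $\beta$, the shift has no frequently hypercyclic subspace on $c_0$. \hfill$\square$
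\end{example}

The proof of Theorem~\ref{thm:general} uses the geometry of $l^p$ and $c_0$ only through Lemma~\ref{lem:few}. We do not know whether this restriction on the space is needed.

\medskip
\noindent\textbf{Question 1}: Is Theorem~\ref{thm:general} true on every separable Banach space?

\end{document}
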